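\documentclass[twocolumn,amsmath,amssymb,prl,nobibnotes,showpacs]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\ip}[2]{\langle#1|#2\rangle}

\begin{document}
\title{Minimum Disturbance Measurement with Minimum Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{abstract}
We propose a postselection-free scheme with which distant parties perform minimum disturbance measurement on an unknown shared state, and we prove that it uses the least possible entanglement. The ancilla carries less than one ebit across every cut, for any number of parties and any dimensions, and less than 0.19 ebit for two qubits. More generally, we derive the exact trade-off among the estimation fidelity, the operation fidelity, the shared geometric entanglement $E$, and the success probability $p$ for local operations and classical communication. This relation contains Banaszek's bound as a limit and depends on $E$ and $p$ only through $E/p$. Without entanglement, the best weak measurement of $n$ qudits disturbs the state $(d^n-1)/[n(d-1)]$ times more than Banaszek's bound requires, with or without postselection.
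\end{abstract}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\pacs{03.67.-a, 03.65.Ta, 03.67.Mn, 42.50.Ex}

\maketitle

%%% Introduction %%%

Information about an unknown quantum state can only be obtained by disturbing it \cite{fuchs}. For a completely unknown pure state, Banaszek found the exact balance between the estimation fidelity $G$ and the operation fidelity $F$ \cite{banaszek}, and a measurement which attains it is called a minimum disturbance measurement (MDM). One ancilla and one controlled-not (CNOT) gate suffice for MDM in any dimension \cite{genoni,mista}. After a probabilistic demonstration \cite{sciarrino}, Baek, Cheong, and Kim realized MDM of a polarization qubit without postselection by using the path of the same photon as the ancilla \cite{baek}. The balance has also been extended to several copies \cite{copies} and to reversibility \cite{reversal}, tested with qutrits \cite{qutrit}, and refined for a prescribed measurement \cite{ohst}.

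All of these results let the apparatus act on the whole system. If the state is shared by distant parties, only local operations and classical communication (LOCC) are available, together with whatever entanglement was distributed beforehand. Less is known about this case. Trade-offs have been derived for maximally entangled inputs \cite{sacchi} and for the local discrimination of given sets of entangled states \cite{lim}. The closest work is that of Vidil and Edamatsu, who constructed nonlocal measurements of variable strength and related the strength to the entanglement of their meter \cite{vidil}. Their $2^n$-outcome measurement of $n$ qubits has Kraus operators of Banaszek's optimal form. Its meter, however, has $n^2$ qubits and carries about $n/2$ ebits across every cut at the middle of the trade-off curve. As far as we know, neither the entanglement that MDM requires nor the trade-off that holds with less entanglement has been determined.

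In this Letter, we solve both problems for any number of parties and any local dimensions. We first describe a deterministic circuit with one local CNOT gate per party. We then derive a trade-off relation, eq.~(\ref{main}), for all entanglement-assisted LOCC protocols, including those with postselection, and show that the circuit saturates it. The optimal ancillas are found in closed form. Finally, we prove that the ancilla which performs MDM is the least entangled possible across every cut at once, and we outline a linear optical realization.

%%% MDM Proposal %%%

%%%%%%%%%%%%%%%%%%
\begin{figure}[b]
\centering
\setlength{\unitlength}{1pt}
\begin{picture}(190,110)
\multiput(50,100)(0,-66){2}{\line(1,0){130}}
\multiput(50,78)(0,-66){2}{\line(1,0){90}}
\multiput(95,100)(0,-66){2}{\circle*{4}}
\multiput(95,78)(0,-66){2}{\circle{10}}
\multiput(95,100)(0,-66){2}{\line(0,-1){27}}
\put(140,70){\framebox(24,16){$r_1$}}
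\put(140,4){\framebox(24,16){$r_n$}}
\put(94,49){$\vdots$}
\put(4,97){system 1}
\put(4,75){ancilla 1}
\put(4,31){system $n$}
\put(4,9){ancilla $n$}
\end{picture}
\caption{The distributed measurement. The systems are jointly in the unknown state $\ket{\psi}$ and the ancillas are jointly in the state $\ket{\chi}$. Each party applies one CNOT gate and reads its ancilla.}\label{fig1}
\end{figure}
%%%%%%%%%%%%%%%%%%

Consider $n\ge2$ parties with local dimensions $d_j\ge2$, and put $D=\prod_j d_j$ and $x=1/\sqrt D$. Their state $\ket{\psi}$ is drawn uniformly from all pure states of the $D$-dimensional space. An outcome $r$ of a measurement has a Kraus operator $A_r$ and leads to a guess $\ket{\phi_r}$, which may be entangled. Some outcomes may be rejected, so that the mean success probability is $p=\sum_r\Tr A_r^\dagger A_r/D$. Sums run over the accepted outcomes unless stated otherwise. The fidelities, averaged over the accepted runs, are \cite{banaszek}
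\begin{align}
F&=\frac1p\sum_r\int d\psi\,|\bra{\psi}A_r\ket{\psi}|^2=\frac{1+Df}{D+1},\nonumber\\
G&=\frac1p\sum_r\int d\psi\,\|A_r\psi\|^2|\ip{\phi_r}{\psi}|^2=\frac{1+g}{D+1}.\label{FG}
\end{align}
Here we have used the fact that the average of $\proj{\psi}^{\otimes2}$ is the normalized symmetric projector. With $V_r=A_r/(\Tr A_r^\dagger A_r)^{1/2}$ and the probabilities $w_r=\Tr A_r^\dagger A_r/(pD)$, the reduced fidelities are
\begin{equation}\label{fg}
f=\sum_r w_r\frac{|\Tr V_r|^2}{D},\qquad g=\sum_r w_r\|V_r\phi_r\|^2 .
\end{equation}
In these variables Banaszek's bound reads
\begin{equation}\label{ban}
\sqrt{Df}\le\sqrt g+\sqrt{(D-1)(1-g)} .
\end{equation}

Figure~\ref{fig1} shows the proposed circuit. Each party runs the single-qudit circuit of Refs.~\cite{genoni,mista}, $\ket{i}\ket{k}\to\ket{i}\ket{k+i \bmod d_j}$, but the $n$ ancillas start in a joint state $\ket{\chi}=\sum_k\chi_k\ket{k}$. The string of readings $r=(r_1,\dots,r_n)$ has the Kraus operator $A_r=\sum_i\chi_{r-i}\proj{i}$, and the guess is $\ket{r}$. Every outcome is accepted and no feed-forward is applied. Equation~(\ref{fg}) then gives
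\begin{equation}\label{overlap}
f=|\ip{+}{\chi}|^2,\qquad g=|\ip{0}{\chi}|^2 ,
\end{equation}
where $\ket{0}=\bigotimes_j\ket{0_j}$, $\ket{+}=\bigotimes_j\ket{+_j}$, and $\ket{+_j}$ is the uniform superposition of the $d_j$ basis states. Note that $\ip{+}{0}=x$.

First, consider the ancilla
\begin{equation}\label{star}
\ket{\chi_*}=a\ket{+}+b\ket{0},\qquad a^2+b^2+2abx=1,
\end{equation}
with $a,b>0$. It gives $\sqrt f=a+bx$, $\sqrt g=b+ax$, and $1-g=a^2(1-x^2)$, so that eq.~(\ref{ban}) is saturated for every $1/D<g<1$. The circuit, therefore, performs MDM on the whole state. As a sum of two product vectors, $\ket{\chi_*}$ has Schmidt rank two across any division of the parties into groups of dimensions $D_1$ and $D_2$. Its smaller Schmidt probability is $e_*=(1-\sqrt{1-C^2})/2$, where the concurrence is
\begin{equation}\label{conc}
C=2ab\sqrt{\Big(1-\frac1{D_1}\Big)\Big(1-\frac1{D_2}\Big)}\le\frac{\sqrt D-1}{\sqrt D+1}.
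\end{equation}
The inequality follows from $2ab\le1/(1+x)$ and $1/D_1+1/D_2\ge2x$. The entanglement entropy is the binary entropy $h(e_*)<1$. For two qubits, $C\le1/3$ and $h(e_*)<0.19$.

Next, consider product ancillas. Let $\cos\Theta_j=1/\sqrt{d_j}$, choose angles $\alpha_j\in[0,\Theta_j]$, and put $\beta_j=\Theta_j-\alpha_j$. The state
\begin{equation}\label{s}
\ket{s}=\bigotimes_j\ket{s_j},\quad
\ket{s_j}=\frac{\sin\beta_j\ket{+_j}+\sin\alpha_j\ket{0_j}}{\sin\Theta_j}
\end{equation}
makes each party perform MDM on its own subsystem. Its overlaps are
\begin{equation}\label{yz}
y=\ip{+}{s}=\prod_j\cos\alpha_j,\quad z=\ip{0}{s}=\prod_j\cos\beta_j .
\end{equation}
We will find that superpositions of the three states $\ket{+}$, $\ket{0}$, and $\ket{s}$ generate the whole optimal trade-off.

%%% Trade-off Relation %%%

To decide whether another protocol could do better, we allow every measurement whose Kraus operators $K_r$, acting on the system and on a shared resource $\omega$, are products over the parties. This class includes LOCC with any number of rounds. Discarded local registers are included by letting $r$ also label their basis states, which changes neither $F$ nor $G$. We quantify the resource by its geometric entanglement \cite{geometric}. For a pure state this is $E(\omega)=1-\max_\sigma|\ip{\sigma}{\omega}|^2$, where $\sigma$ runs over fully product states. For a mixed state it is the least average of $E$ over pure-state decompositions.

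We regard an operator on the system as an $n$-party vector, with inner product $(T|V)=\Tr T^\dagger V$. Suppose that each party feeds the protocol with half of a locally prepared maximally entangled pair, and call the state of all these pairs $\ket{\Phi}$. An accepted outcome $r$ then occurs with probability $pw_r$ and leaves the state $V_r$. As in Refs.~\cite{dur,bbkw}, the entanglement so produced bounds the entanglement consumed. Explicitly, let $\omega$ be pure with closest product state $\sigma$, and put $\ket{\Omega}=\ket{\Phi}\ket{\omega}$ and $\ket{\Sigma}=\ket{\Phi}\ket{\sigma}$. Each $K_r\ket{\Sigma}$ is a product vector. Summing over all outcomes and using the Cauchy-Schwarz inequality, we have
\begin{align*}
1-E(\omega)&=\Big|\sum_{{\rm all}\;r}\bra{\Sigma}K_r^\dagger K_r\ket{\Omega}\Big|^2\\
&\le\Big(\sum_{{\rm all}\;r}\|K_r\Sigma\|\,\|K_r\Omega\|\sqrt{1-E(V_r)}\Big)^2\\
&\le\sum_{{\rm all}\;r}\|K_r\Omega\|^2\,[1-E(V_r)].
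\end{align*}
Since $E\ge0$ for the rejected outcomes, it follows that
\begin{equation}\label{mono}
p\sum_r w_rE(V_r)\le E(\omega).
\end{equation}
For a mixed resource we apply this to an optimal decomposition and include its label in $r$.

It remains to bound a single outcome. Let $V$ be any normalized operator, $\ket{\phi}$ any guess, and $T=\bigotimes_jT_j$ any product of normalized operators. The largest singular value of $T_j$ lies between $1/\sqrt{d_j}$ and 1, so it equals $\cos\beta_j$ for some $\beta_j\in[0,\Theta_j]$. The sum of the other singular values is at most $\sqrt{d_j-1}\sin\beta_j$. Hence $|\Tr T_j|\le\sqrt{d_j}\cos\alpha_j$ with $\alpha_j=\Theta_j-\beta_j$, and
\begin{equation}\label{T}
|\Tr T|/\sqrt D\le y,\qquad \|T\|_\infty=z .
\end{equation}
Now put $P=I/\sqrt D$ and $Q=\ket{\phi'}\bra{\phi}$, where the unit vector $\ket{\phi'}$ is chosen so that $(Q|V)=\|V\phi\|$. For weights $\mu,\nu,\kappa\ge0$, the sum
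\begin{equation}\label{sum}
\mu|(P|V)|^2+\nu|(Q|V)|^2+\kappa|(T|V)|^2
\end{equation}
is at most the largest eigenvalue of the Gram matrix of $\sqrt\mu P$, $\sqrt\nu Q$, and $\sqrt\kappa T$. The overlaps obey $|(P|Q)|\le x$, $|(P|T)|\le y$, and $|(Q|T)|\le z$. The largest eigenvalue of a Hermitian matrix cannot decrease when its entries are replaced by upper bounds on their moduli. The sum (\ref{sum}) is, therefore, at most
\begin{equation}\label{Lambda}
\Lambda=\max_{\{\alpha_j\}}\lambda_{\max}
\begin{pmatrix}
\mu&\sqrt{\mu\nu}\,x&\sqrt{\mu\kappa}\,y\\
\sqrt{\mu\nu}\,x&\nu&\sqrt{\nu\kappa}\,z\\
\sqrt{\mu\kappa}\,y&\sqrt{\nu\kappa}\,z&\kappa
\end{pmatrix}.
\end{equation}
We take $T$ to be the product operator closest to $V_r$, average with the weights $w_r$, and use eq.~(\ref{mono}). The result is the trade-off relation
\begin{equation}\label{main}
\mu f+\nu g+\kappa\,(1-E/p)\le\Lambda(\mu,\nu,\kappa),
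\end{equation}
which holds for all $\mu,\nu,\kappa\ge0$. The inequalities with $\kappa=0$ are the tangents to Banaszek's curve.

The circuit saturates this relation because the matrix in eq.~(\ref{Lambda}) is itself a Gram matrix, that of $\sqrt\mu\ket{+}$, $\sqrt\nu\ket{0}$, and $\sqrt\kappa\ket{s}$. It has the same largest eigenvalue as
\begin{equation}\label{M}
M=\mu\proj{+}+\nu\proj{0}+\kappa\proj{s}.
\end{equation}
Let $\mathcal K$ be the convex hull of the triples
\begin{equation}\label{triples}
(f,g,\epsilon)=\big(|\ip{+}{\chi}|^2,\,|\ip{0}{\chi}|^2,\,1-|\ip{s}{\chi}|^2\big),
\end{equation}
taken over all $\chi$ and all angles. By eq.~(\ref{overlap}), every point of this compact set is realized by the circuit with an ancilla, possibly mixed, of entanglement at most $\epsilon$. The maximum of $\mu f+\nu g+\kappa(1-\epsilon)$ on $\mathcal K$ is exactly $\Lambda$. By the separating hyperplane theorem, any $(f,g,E/p)$ which obeys all the inequalities (\ref{main}) is matched by a point of $\mathcal K$ with fidelities at least as large and $\epsilon\le E/p$. For $p<1$, the resource consists of that ancilla with probability $p$ and a product failure flag otherwise. Thus \emph{the fidelities $f$ and $g$ can be reached or exceeded, with success probability $p$ and a resource of entanglement at most $E$, if and only if eq.~(\ref{main}) holds for all weights.} Postselection only replaces $E$ by $E/p$, and we set $p=1$ from now on.

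%%% Optimal Ancilla States %%%

We now carry out the maximization. By continuity it suffices to treat $\mu,\nu,\kappa>0$. Fix optimal angles. The matrix in eq.~(\ref{Lambda}) has positive entries, so by the Perron-Frobenius theorem the leading eigenvector of $M$ is unique and has the form $\ket{\chi}=\xi\ket{+}+\eta\ket{0}+\zeta\ket{s}$ with $\xi,\eta,\zeta>0$. The angles must also maximize $\ip{s}{\chi}$ with $\chi$ held fixed. The derivative of this overlap with respect to $\alpha_j$ is $\eta z\tan\beta_j-\xi y\tan\alpha_j$. It would be positive at $\alpha_j=0$ and negative at $\alpha_j=\Theta_j$, so the optimum is interior and
\begin{equation}\label{t}
(1-t)\tan\alpha_j=t\tan\beta_j\quad\text{for all }j,
\end{equation}
where $t=\eta z/(\xi y+\eta z)$. The single number $t\in[0,1]$ thus fixes all the angles. Define
\begin{equation}\label{u}
\ket{u}=\frac{1-t}{y}\ket{+}+\frac tz\ket{0},\qquad N=\ip{u}{u}.
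\end{equation}
Then $\ip{s}{u}=1$, and $\ket{\chi}$ is a positive combination of $\ket{s}$ and $\ket{u}$. It therefore belongs to the family
\begin{equation}\label{family}
\ket{\chi(t,\epsilon)}=\sqrt{1-\epsilon}\,\ket{s}+\sqrt{\frac{\epsilon}{N-1}}\,\big(\ket{u}-\ket{s}\big),
\end{equation}
with $0\le\epsilon\le\epsilon_t=1-1/N$. (At $t=0$ and $t=1$, $\epsilon_t=0$ and the second term is absent.) As $\epsilon$ grows from 0 to $\epsilon_t$, this state moves from the product ancilla (\ref{s}) to $\ket{u}/\sqrt N$, which is an MDM ancilla (\ref{star}). Hence \emph{mixtures of the states (\ref{family}) attain the whole optimal trade-off.}

For equal dimensions $d_j=d$, we can also say which mixtures are needed. Equation~(\ref{t}) makes all the angles equal, so that $y=\cos^n\alpha$ and $z=\cos^n\beta$ with $\alpha+\beta=\Theta$. We write $c=\cos\Theta=1/\sqrt d$. Local Fourier transforms exchange $\ket{+}$ with $\ket{0}$, $\alpha$ with $\beta$, and $f$ with $g$, so we may assume $\mu\ge\nu$. Put $\ell_\mu=\Lambda/\mu-1$, and similarly for $\nu$ and $\kappa$. By the definition of $\Lambda$, the matrix with diagonal $(\ell_\mu,\ell_\nu,\ell_\kappa)$ and off-diagonal entries $-x,-y,-z$ is positive semidefinite for every $\alpha$, and singular for the optimal $\alpha$. Its determinant is $\ell_\kappa(\ell_\mu\ell_\nu-x^2)-\ell_\nu J$, where
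\begin{equation}\label{J}
J=y^2+2Xyz+Yz^2,\quad X=\frac{x}{\ell_\nu},\quad Y=\frac{\ell_\mu}{\ell_\nu}.
\end{equation}
Positivity of the upper $2\times2$ block gives $\ell_\mu,\ell_\nu>0$ and $X^2\le Y$. Moreover $Y\le1$, with equality only for $\mu=\nu$. The optimal $\alpha$, therefore, maximizes $J$.

Since $J(\alpha)-J(\Theta-\alpha)=(1-Y)(y^2-z^2)$, it is enough to examine $\alpha\le\Theta/2$. There we use the variables $\tau=\ln(\cos\alpha/\cos\beta)\ge0$ and $v=z/y=e^{-n\tau}$, for which $\tan\alpha=(e^{-\tau}-c)/\sin\Theta$ and $\tan\beta=(e^{\tau}-c)/\sin\Theta$. The derivative
\[
\frac{dJ}{d\alpha}=2ny^2\big[v(Yv+X)\tan\beta-(1+Xv)\tan\alpha\big]
\]
has the same sign as
\[
\Delta(\tau)=\ln\frac{e^{\tau}-c}{e^{-\tau}-c}+\ln\frac{v(Yv+X)}{1+Xv}.
\]
Differentiating, we find
\begin{align}
\Delta'(\tau)={}&2\sum_{k=0}^\infty c^k\cosh k\tau-n\nonumber\\
&-\frac{n(Y-X^2)}{Y+X^2+X(Yv+1/v)}.\label{Dprime}
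\end{align}
The series increases strictly with $\tau$. So does $Yv+1/v$, because $Y,v\le1$. Hence $\Delta$ is strictly convex. In addition, $\Delta(0)=\ln[(Y+X)/(1+X)]\le0$, and $\Delta\to+\infty$ as $\alpha\to0$. It follows that $J$ has exactly one maximizer in $[0,\Theta/2]$, and that it is not $\alpha=0$. The optimal ancilla is thus unique for $\mu\ne\nu$, and unique up to the Fourier transforms for $\mu=\nu$. In the latter case $\Delta(0)=0$ and $\Delta'(0)=2/(1-c)-2n/(1+X)$, so the two optimal angles merge at $\Theta/2$ precisely when
\begin{equation}\label{merge}
n(1-c)\le1+X .
\end{equation}
The same argument covers product ancillas. Maximizing $\mu y^2+\nu z^2$ again leads to eq.~(\ref{t}), and then to eq.~(\ref{J}) with $X=0$ and $Y=\nu/\mu$.

To pass from a fixed weight $\kappa$ to a fixed entanglement $E$, let $W(E)$ be the maximum of $\mu f+\nu g$ over the points of $\mathcal K$ with $\epsilon\le E$. This function is continuous and concave, and it increases strictly until it reaches Banaszek's value at some $E_0>0$. For $0<E<E_0$ it has a supporting line of slope $\kappa>0$. An optimal point then has $\epsilon=E$, and each of its components (\ref{triples}) attains $\Lambda(\mu,\nu,\kappa)$. By the uniqueness just shown, these components share one value of $\epsilon$, so they have the form $\chi(t,E)$. For $E\ge E_0$ the optimum is the leading eigenvector $\chi_*$ of $\mu\proj{+}+\nu\proj{0}$. Taking the limit $E\to E_0$ shows that $\chi_*=\chi(t,E_0)$ for some $0<t<1$. Since $\ket{s}$ lies outside the span of $\ket{+}$ and $\ket{0}$, this requires $E_0=\epsilon_t$.

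We conclude that \emph{for $n$ qudits the optimal trade-off at entanglement $E$ is the concave envelope of the curve $\Gamma_E$ traced by the ancillas}
\begin{equation}\label{Gamma}
\ket{\chi(t,\min\{E,\epsilon_t\})},\qquad 0\le t\le1 .
\end{equation}
The envelope leaves $\Gamma_E$ along at most one chord, on which $f+g$ is constant. The chord is realized with a single pure ancilla and one shared random bit, which decides whether the Fourier transforms are applied. By eq.~(\ref{merge}), there is no chord for any $E$ if $\sqrt d\le n/(n-1)$, i.e., for two parties with $d\le4$ and for three qubits.

%%% Explicit Trade-off Curves %%%

Two cases are particularly simple. First, without entanglement, the curve $\Gamma_0$ is
\begin{equation}\label{locc}
f=\cos^{2n}\alpha,\qquad g=\cos^{2n}(\Theta-\alpha).
\end{equation}
Here $X=0$, so independent local MDM's are optimal at every strength if and only if $\sqrt d\le n/(n-1)$. They are always optimal for sufficiently weak measurements, since the chord never reaches $\alpha=0$. Expanding in $\alpha$ gives $1-f\simeq n\alpha^2$ and $Dg-1\simeq2n\sqrt{d-1}\,\alpha$, so that $1-f\simeq(Dg-1)^2/[4n(d-1)]$. Banaszek's curve is obtained by putting $n=1$ and replacing $d$ with $D$. At equal information gain, therefore,
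\begin{equation}\label{ratio}
\lim_{G\to1/D}\frac{1-F_{\rm LOCC}}{1-F_{\rm MDM}}=\frac{d^n-1}{n(d-1)} .
\end{equation}
This penalty grows exponentially with $n$, and neither communication nor postselection reduces it. The ancilla (\ref{star}) removes it completely.

Second, consider two parties. Write $\ket{+_j}=\cos\alpha_j\ket{s_j}-\sin\alpha_j\ket{s_j^\perp}$ and $\ket{0_j}=\cos\beta_j\ket{s_j}+\sin\beta_j\ket{s_j^\perp}$. Equation~(\ref{t}) cancels the cross terms in $\ket{u}$ and leaves $\ket{u}=\ket{s_1s_2}+\tan\alpha_1\tan\beta_2\ket{s_1^\perp s_2^\perp}$. The square of this coefficient equals $\prod_j\tan\alpha_j\tan\beta_j<1$. Hence $\epsilon_t<1/2$, and eq.~(\ref{family}) is the Schmidt decomposition
\begin{equation}\label{two}
\ket{\chi(t,\epsilon)}=\sqrt{1-\epsilon}\,\ket{s_1s_2}+\sqrt\epsilon\,\ket{s_1^\perp s_2^\perp}.
\end{equation}
A pure bipartite state can be turned by LOCC into an ensemble of pure states if and only if no tail sum of the ordered Schmidt probabilities increases on average \cite{nielsen,jonathan}. For targets of Schmidt rank two, the only condition is that $E$ does not increase on average. Therefore \emph{every pure two-party resource attains eq.~(\ref{main})}, and only its largest Schmidt coefficient matters.

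%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{table}[b]
\caption{Two distant qubits at $G=0.35$. The first four rows are the optimal values given by eq.~(\ref{circle}). The last row refers to the variable-strength Bell measurement of Ref.~\cite{vidil}, whose meter has Schmidt probabilities $(3/4,1/12,1/12,1/12)$ at this strength. Banaszek's bound is $F=0.8$.}
\begin{ruledtabular}
\begin{tabular}{l c c c}
Ancilla & $E$ & Entropy (ebit) & $F$\\[0.5ex]\hline
eq.~(\ref{s}) & 0 & 0 & 0.765\\
eq.~(\ref{two}) & 0.001 & 0.011 & 0.777\\
eq.~(\ref{two}) & 0.010 & 0.081 & 0.794\\
eq.~(\ref{star}) & 0.029 & 0.187 & 0.800\\
Ref.~\cite{vidil} & 0.250 & 1.208 & 0.800\\
\end{tabular}\end{ruledtabular}\label{table1}
\end{table}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For two parties of equal dimension, $\Gamma_E$ is given by
\begin{align}
\sqrt f&=\sqrt{1-E}\,\cos^2\alpha+\sqrt E\,\sin^2\alpha,\nonumber\\
\sqrt g&=\sqrt{1-E}\,\cos^2\beta+\sqrt E\,\sin^2\beta\label{ellipse}
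\end{align}
wherever $\tan\alpha\tan\beta\ge\sqrt{E/(1-E)}$. Elsewhere it follows Banaszek's curve, with $b/a=\sin2\alpha/\sin2\beta$. On both parts $g$ increases strictly with $\alpha$, so for $d\le4$ the whole of $\Gamma_E$ is optimal. For two qubits $\alpha+\beta=\pi/4$, and eq.~(\ref{ellipse}) is an arc of the circle
\begin{equation}\label{circle}
(\sqrt f-k_+)^2+(\sqrt g-k_+)^2=k_-^2,
\end{equation}
where $k_\pm=(\sqrt{1-E}\pm\sqrt E)/2$. The arc shrinks to a point at $E=(3-2\sqrt2)/6\approx0.029$, beyond which MDM is possible at every strength. Some values are listed in Table~\ref{table1}.

%%% Entanglement Cost of MDM %%%

On Banaszek's curve, the optimality of the circuit does not depend on how entanglement is quantified. To see this, fix a point of the curve by eq.~(\ref{star}) and choose $\mu=a/(a+bx)$ and $\nu=b/(b+ax)$, both smaller than 1. Then $\chi_*$ is an eigenvector of $\mu\proj{+}+\nu\proj{0}$ with eigenvalue 1, so that $\mu f+\nu g=1$ at this point. The other eigenvalue is $\mu+\nu-1<\nu$. For any guess $\phi$, the Hermitian form $\mu|(P|V)|^2+\nu\|V\phi\|^2$ is block diagonal with respect to the plane spanned by $P$ and $\proj{\phi}$. On this plane it has the same two eigenvalues, and on the complement it is at most $\nu$. Thus
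\begin{equation}\label{gap}
\mu|(P|V)|^2+\nu\|V\phi\|^2\le\nu+(1-\nu)|(V_\phi|V)|^2,
\end{equation}
where $V_\phi=aP+b\proj{\phi}$. Every MDM must, therefore, have $V_r=V_{\phi_r}$ up to a phase.

Now divide the parties into two groups in any way, and apply eq.~(\ref{T}) with the groups as the parties. For every $T$ which is a product across the cut,
\begin{equation}\label{schmidt}
|(T|V_\phi)|\le ay+bz=\ip{s}{\chi_*}\le\sqrt{1-e_*}\,.
\end{equation}
The largest Schmidt probability of $V_\phi$ is thus at most $1-e_*$, whatever the guess. By the criterion quoted above, the two groups can convert $V_\phi$ into $\chi_*$ with certainty. They can also produce the states $V_{\phi_r}$ by running the MDM on $\ket{\Phi}$. Hence \emph{any resource, pure or mixed, which allows deterministic MDM by LOCC can be converted into $\chi_*$ by LOCC across every cut.} The ancilla (\ref{star}) minimizes all bipartite entanglement monotones simultaneously. For two parties, convertibility into $\chi_*$ is necessary and sufficient for MDM. By comparison, the meter of Ref.~\cite{vidil} has entropy $h(f)+(1-f)\log_2(D-1)$ across every cut.

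Processing many states together does not lower the cost. Suppose that two parties measure $L$ independent unknown states by a joint LOCC protocol, using a pure resource of entropy $S_L$. Suppose also that the single-state fidelities, averaged over the $L$ states, tend to the chosen point of Banaszek's curve as $L\to\infty$. Run the protocol on $\ket{\Phi}^{\otimes L}$. An outcome $r$ leaves a pure state of registers $\mathsf A_1\cdots\mathsf A_L$ and $\mathsf B_1\cdots\mathsf B_L$, where $\mathsf A_l$ and $\mathsf B_l$ hold the two parts of the $l$th output and their references. By strong subadditivity, its entanglement entropy is
\begin{equation}\label{ssa}
-S(\mathsf A_1\cdots\mathsf A_L|\mathsf B_1\cdots\mathsf B_L)\ge-\sum_l S(\mathsf A_l|\mathsf B_l).
\end{equation}
The other inputs average to the maximally mixed state, so the $l$th fidelities are given by eq.~(\ref{fg}) applied to the marginal on $\mathsf A_l\mathsf B_l$. By eq.~(\ref{gap}), the fidelity of this marginal with the corresponding $V_\phi$ tends to 1 on average over $r$ and $l$. The state $V_\phi$ has $-S(\mathsf A_l|\mathsf B_l)\ge h(e_*)$ by eq.~(\ref{schmidt}), and the conditional entropy is bounded and uniformly continuous in fixed dimension. Since LOCC cannot increase the mean entanglement entropy, $\liminf S_L/L\ge h(e_*)$. Entanglement dilution \cite{bennett} supplies copies of $\chi_*$ at this rate with vanishing error. Therefore \emph{the asymptotic cost of two-party MDM is exactly $h(e_*)$ ebits per state.}

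%%% Optical Realization %%%

For qubits, the circuit can be built with the polarization-path encoding of Ref.~\cite{baek}. Each party holds one photon, whose polarization is the system and whose two paths are the ancilla. The CNOT gate is a polarizing beam splitter with both input ports in use \cite{cerf}, and the exit port is the reading $r_j$. For two photons, the path state (\ref{two}) results from a pair emitted into two pairs of modes with amplitudes $\sqrt{1-\epsilon}$ and $\sqrt\epsilon$, followed by one beam splitter on each side. Every combination of exit ports is a valid outcome. The path entanglement must be carried by the same photons as the polarization state, as it is in hyperentangled sources \cite{barbieri}. The averages in eq.~(\ref{FG}) can be evaluated with a complete set of mutually unbiased bases \cite{design}, i.e., with 20 input states for two qubits. Measured values of $F$ and $G$ would then also give a lower bound on $E/p$ through eq.~(\ref{main}). This realization is a proposal, and no experiment is reported here.

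%%% Conclusion/Summary %%%

In summary, we have extended postselection-free MDM from one qubit to a state shared by any number of parties, and we have shown that an ancilla of Schmidt rank two is sufficient and is the least entangled resource possible. We have also obtained the exact trade-off among information gain, disturbance, geometric entanglement, and success probability, together with the ancillas that attain it. Every pure two-party resource attains this trade-off. For mixed resources, or for three or more parties, it is attained by the best resource with a given $E$, and the optimal use of a prescribed state remains open. It would also be interesting to find the asymptotic entanglement cost of the points below Banaszek's curve.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
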